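\documentclass[preprint,amsmath,amssymb]{revtex4}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\conn}{\leftrightarrow}

\begin{document}
\title{Logarithmic superscaling of percolation on rectangular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of bond percolation on the aspect ratio $R$ of a rectangle of height $L$ is determined rigorously for the square lattice. Watanabe and Hu [Phys. Rev. E \textbf{78}, 041131 (2008)] fitted the slopes of the mapping functions of the existence probability $E_p$ and the percolation probability $P$ to $R^{0.14}$ and $R^{0.05}$. We prove that, uniformly in $L$, the first slope lies between two positive powers of $\ln R$ and the second converges at the rate $1/R$. The rescaled $E_p$ converges with all derivatives to the Gumbel function $1-2^{-e^x}$. If ordinary finite-size scaling holds with $y_t=3/4$, the first slope is asymptotic to a constant times $(\ln R)^{1/4}$. The results for $E_p$ follow from an asymptotic formula whose relative error vanishes uniformly up to the critical point.
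\end{abstract}

\maketitle

\section{Introduction}

Finite-size scaling describes a nearly critical system through the ratio of its size to the correlation length \cite{PF}. The resulting scaling functions are expected to be common to all models in a universality class, but they depend on the shape of the system. It is natural to ask whether this dependence obeys a scaling law of its own.

Percolation \cite{SA,Grimmett} is the simplest setting for this question. Consider the sites $\{1,\dots,W\}\times\{0,\dots,L\}$ of the square lattice with free boundaries, and let each bond be open with probability $\rho$. The aspect ratio $R=W/L$ is taken to be an integer. The existence probability $E_p(L,\rho,R)$ is the probability that an open cluster joins the bottom and the top. The percolation probability $P(L,\rho,R)$ is the mean fraction of sites in such clusters. The critical point is $\rho_c=1/2$, and duality gives
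\begin{equation}
E_p(L,1-\rho,1)=1-E_p(L,\rho,1). \label{dual}
\end{equation}

Watanabe, Yukawa, Ito, and Hu \cite{WYIH} proposed that $R$ enters the scaling variable as a power, and called this superscaling. Pruessner and Moloney \cite{PM} pointed out that the proposal conflicts with Cardy's formula \cite{Cardy} unless the critical point is shifted with $R$. Watanabe and Hu \cite{WH} formulated the shifted version in terms of mapping functions, defined by
\begin{equation}
E_p(L,\rho,R)=E_p(L,f_R(\rho),1),\qquad P(L,\rho,R)=P(L,g_R(\rho),1).
\end{equation}
Each mapping function has its own effective critical point $\rho_c'$, at which it equals $1/2$. They assumed that the slopes $u=f_R'(\rho_c')$ and $v=g_R'(\rho_c')$ behave as $R^a$ and $R^b$, and obtained $a=0.14$ and $b=0.05$ from simulations with $R\le16$.

Several other works bear on this problem. Grimmett \cite{sponge} located the threshold of rectangles whose height is logarithmic in their width; a related scaling argument is given in Ref.~\cite{GKD}. Delfino and Viti \cite{DV} predicted from integrable field theory that a rare crossing has probability $A(W/\xi)e^{-L/\xi}$ in the scaling limit, where $\xi$ is the correlation length and $A=(3-\sqrt3)/2$. On the triangular lattice the scaling functions are known to exist \cite{GPS}, and Pete determined the tail for a square up to constants in the exponent \cite{AS}. At fixed $\rho<1/2$, Ornstein--Zernike theory gives exact asymptotics of connection probabilities and the analyticity of $\xi$ \cite{CCC,DG}. D'Alimonte and Manolescu \cite{DM} obtained such asymptotics uniformly in $\rho$, up to bounded factors. To find $u$, however, one needs a vanishing relative error and control of the derivatives in $\rho$, both uniformly as $\rho\to1/2$.

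In the present paper we prove these estimates and determine the large-$R$ behavior of both slopes. We write
\[
\delta=\tfrac12-\rho,\qquad s=L/\xi(\rho),\qquad \epsilon(s)=e^{-cs^{1/6}},\qquad N(r)=r^2\pi_4(r).
\]
Here $\pi_4(r)$ is the critical probability of four alternating arms to distance $r$, and $\pi_1(r)$ will denote that of one open arm. Positive constants $c,C$, which may change from line to line, and large constants $s_0,R_0,L_0$ are independent of $L$, $R$, and $\rho$. The same holds for the constants in $O(\cdot)$ and in $\asymp$, which means equality up to bounded factors. Our results are as follows.

(A) There is a smooth function $A(\rho)\asymp1$ such that, for $1/20\le\rho<1/2$, $s\ge s_0$, and all $R$,
\begin{equation}
-\ln[1-E_p(L,\rho,R)]=A(\rho)Rse^{-s}\,[1+O(\epsilon(s))+O(1/R)]. \label{main}
\end{equation}
Moreover, for every $j\ge1$,
\begin{equation}
|\partial_\rho^j\ln\xi|+|\partial_\rho^j\ln A|\le C_j\delta^{-j},\qquad \partial_\rho\ln\xi\ge c/\delta. \label{smooth}
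\end{equation}

(B) Let $R_0\le R\le e^L$, and let $s_c$ and $\kappa$ be the values of $s$ and $s\,\partial_\rho\ln\xi$ at the effective critical point of $f_R$. Then $s_c=\ln R+\ln\ln R+O(1)$, and
\begin{equation}
E_p(L,\rho_c'+x/\kappa,R)=1-2^{-e^x}+O(1/\ln R) \label{gumbel}
\end{equation}
uniformly in $x$. For bounded $x$ this relation may be differentiated any number of times. The slope satisfies
\begin{equation}
u\asymp\frac{N(L/\ln R)}{N(L)}\ln R,\qquad c(\ln R)^{\eta}\le u\le C(\ln R)^{1-\eta} \label{slope}
\end{equation}
with a constant $\eta>0$.

(C) For $L\ge L_0$ and all $R\ge1$,
\begin{equation}
v\asymp1,\qquad v=v_\infty(L)+O(1/R). \label{vres}
\end{equation}

Thus $a=b=0$ asymptotically. These statements use no scaling hypothesis. With the finite-size scaling form assumed in Ref.~\cite{WH}, Eq.~(\ref{slope}) sharpens to $u\sim u_0(\ln R)^{1-y_t}$, where $y_t=1/\nu$ is the thermal exponent; see Eq.~(\ref{exact}).

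\section{Existence probability and correlation length}

Distances are measured in the maximum norm. We denote by $B(z,r)$ the box of radius $r$ around $z$, and put $B_r=B(0,r)$. A dual path is a path of the dual lattice that crosses only closed bonds. Besides the FKG and BK inequalities and Russo's formula \cite{Grimmett}, we use the following known facts for $1/20\le\rho\le1/2$. Here $K$ is any fixed number, on which constants may depend.

(K1) One has $\Pr(0\conn\partial B_n)=e^{-n/\xi+o(n)}$ for $\rho<1/2$. The function $\xi$ is continuous and increasing, and diverges at $1/2$ \cite{Grimmett}.

(K2) On scales up to $K\xi$, open crossings of rectangles of fixed shape and open circuits in annuli have probability at least $c$. For dual paths this holds on all scales. These are the RSW estimates \cite{Kesten,Nolin,DCM}.

(K3) For $1\le r\le r'\le K\xi$, one arm or four alternating arms cross $B_{r'}\setminus B_r$ with probability $\asymp\pi_i(r')/\pi_i(r)$, $i=1,4$. An open and a dual arm cross it within a half plane with probability at most $Cr/r'$. At the cost of a constant factor, the four arms can be made to end in prescribed arcs, and then be joined to further open and dual paths in disjoint regions by the generalized FKG inequality \cite{Kesten,Nolin,Werner}.

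(K4) One has $\delta N(\xi)\asymp1$ and $\partial_\rho E_p(L,1/2,1)\asymp N(L)$ \cite{Kesten,Nolin,Werner}. For some $\eta>0$ and all $1\le r\le r'$ \cite{Nolin,SS},
\begin{equation}
c(r'/r)^\eta\le N(r')/N(r)\le C(r'/r)^{1-\eta}. \label{Npow}
\end{equation}

We begin with rough bounds of a standard kind. Let $\rho<1/2$ and $\ell=10\lceil\xi\rceil\asymp\xi$. We call the boxes $B(z,\ell)$ with $z\in\ell\mathbb Z^2$ cells. First,
\begin{equation}
\Pr[B(z,K\ell)\conn B(z',K\ell)]\le Ce^{-|z-z'|/\xi}. \label{two}
\end{equation}
To see this, call the probability $p$ and assume $|z-z'|>10K\ell$. Joining $k$ successive translates of the connection by circuits, we obtain $(cp)^k\le e^{-k|z-z'|/\xi+o(k)}$ from FKG, (K1), and (K2). Now let $k\to\infty$.

Second, $\tau(n)=\Pr(B_\ell\conn\partial B_n)$ satisfies
\begin{equation}
c(\ell/n)e^{-n/\xi}\le\tau(n)\le C(n/\ell)e^{-n/\xi}\qquad(n\ge2\ell). \label{tau}
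\end{equation}
The upper bound is a sum of Eq.~(\ref{two}) over cells. For the lower bound, cut a long path whenever it reaches distance $n$ from the center of the current cell, and restart from a cell containing the cut point. BK gives $\Pr(0\conn\partial B_{k(n+\ell)})\le[Cn\tau(n)/\ell]^k$, and (K1) applies.

Next we separate the dependence on the width. Let $E(W,L)$ be the existence probability for an arbitrary width $W$, and put $\Lambda(W)=-\ln[1-E(W,L)]$. In the infinite strip $\mathbb Z\times[0,L]$, let $q(W,L)$ be the probability that the source $\{1,\dots,W\}\times\{0\}$ is connected to the top. Let $\Delta_L$ be the probability that some open self-avoiding path from bottom to top meets a given column. Cutting the path at that column and using BK gives $\Delta_L\le Cs^3e^{-s}$, which is small for $s\ge s_0$.

A crossing of two adjacent rectangles either stays in one of them or meets the last column of the first. Independence and FKG therefore give
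\[
\Lambda(W)+\Lambda(W')\le\Lambda(W+W')\le\Lambda(W)+\Lambda(W')+2\Delta_L .
\]
Hence $\lambda_L=\lim_{W\to\infty}\Lambda(W)/W$ exists, and
\begin{equation}
W\lambda_L-2\Delta_L\le\Lambda(W)\le W\lambda_L,\qquad 0\le q(W,L)-E(W,L)\le2\Delta_L. \label{linear}
\end{equation}
By symmetry, $E(2L+2\ell+1,L)\ge\tau(L+\ell)/4$. By FKG, $1-E(k\ell,L)\ge[1-q(\ell,L)]^k$. It follows that
\begin{equation}
cs^{-2}e^{-s}\le\ell\lambda_L\le2q(\ell,L)\le Cse^{-s}. \label{rough}
\end{equation}

The main step is to remove the powers of $s$ from Eq.~(\ref{rough}). As in Ref.~\cite{DM}, we work on the scale $\xi$ and join paths by RSW. In place of a renewal structure we take two copies of the system and exchange their upper parts, in the spirit of the path exchange of Karlin and McGregor \cite{KM}.

For this step put $s=n/\xi\ge s_0$, $M=\lceil s^{1/6}\rceil$, and $H=M\ell$. We claim that there is $c_0>0$ such that
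\begin{equation}
q(W,n_2)\,q(W,n_1+d)\ge(1-Ce^{-cM})\,q(W,n_1)\,q(W,n_2+d) \label{swap}
\end{equation}
whenever $\ell\le W\le\ell e^{c_0M}$, $n_1,n_2\in[n,2n]$, and $0\le d\le n$.

Take independent copies 1 and 2 on the half planes $y\ge0$ and $y\ge-d$, each with its source on its lowest row. Let $\mathcal A$ be the event that source $i$ is connected to row $n_i$ for $i=1,2$. Let $\mathcal A'$ be the same event with $n_1$ and $n_2$ interchanged. We must show that $\Pr(\mathcal A')\ge(1-Ce^{-cM})\Pr(\mathcal A)$. The proof has four parts.

(i) \emph{Regular configurations.} Put $\Omega=[-4n,W+4n]\times[-n,2n]$ and $Q=s+W/\ell$, and let $y(z)$ be the height of a site $z$. A traversal of copy $i$ is an open self-avoiding path from its source, stopped on first reaching row $n_i$. Let $\mathcal R\subset\mathcal A$ be the event that every traversal $\gamma$ of either copy has the following properties.
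\begin{itemize}
\item[(a)] If $z$ precedes $z'$ on $\gamma$, then $|z'-z|-[y(z')-y(z)]<H$.
\item[(b)] No open path of that copy with diameter at least $H$ meets $\Omega$ and is bond-disjoint from $\gamma$.
\end{itemize}
If (a) fails, cut $\gamma$ at $z$ and $z'$, and apply BK with Eqs.~(\ref{two}) and (\ref{tau}) to the three pieces. The sum over the cells of $z$ and $z'$ is at most $CQ^Ce^{-(h+H)/\xi}$, where $h$ is the height to be traversed. If (b) fails, BK gives an extra factor $CQ^2\tau(\lfloor H/2\rfloor-\ell)$ relative to the probability of a traversal. Using the lower bound in Eq.~(\ref{rough}), we find
\begin{equation}
\Pr(\mathcal A\setminus\mathcal R)\le\zeta\Pr(\mathcal A),\qquad\zeta=CQ^Ce^{-M/2}. \label{irregular}
\end{equation}

On $\mathcal R$, property (a) implies that $\gamma\subset\Omega$ and that $\gamma$ never descends by $H$. Furthermore:
\begin{itemize}
\item[(c)] Every site $z$ with $n/2\le y(z)\le n$ that is connected to the source is joined to $\gamma$ by an open path of diameter less than $H$.
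\end{itemize}
Indeed, follow a path from $z$ until it first meets $\gamma$ or the source. By (b) this piece has diameter less than $H$, so it ends on $\gamma$. By (a) and (c), all sites of such a row that are connected to the source lie within $3H$ of any site of $\gamma$ in that row.

(ii) \emph{Exchange levels.} Consider the rows $y_j=\lceil n/2\rceil+4jH$, $j=1,\dots,J$, where $y_J+3H\le n$ and $J\ge cs/M$. For a given $y=y_j$, call a bond lower if it has an endpoint below row $y$, and upper otherwise. Divide the row into segments $I_k=[k\ell,(k+1)\ell)\times\{y\}$.

Call $I_k$ accessible in copy $i$ if it meets $\Omega$ and is connected to source $i$ by lower bonds. The number $m_i$ of accessible segments is always at most $CQ$, and on $\mathcal R$ it is at most $8M$. Using auxiliary independent random numbers, choose one accessible segment $I_{k_i}$ uniformly in each copy. Translate the copies horizontally so that both chosen segments begin at $(0,y)$.

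Let $\mathcal C(k_1,k_2)$ be the event that each of the four combinations of a lower part with an upper part contains an open circuit around the annulus $B((0,y),2\ell)\setminus B((0,y),\ell)$. For fixed $k_1,k_2$ this event is increasing, and it has probability at least $c$ by FKG and (K2).

We say that level $j$ succeeds if $m_1m_2>0$, the event $\mathcal C(k_1,k_2)$ occurs, and both chosen segments are connected to row $y+3H$ by upper bonds. This depends on no bond above row $y_j+3H$.

(iii) \emph{The exchange.} Interchange the two translated upper parts at level $j$, and undo the translations. Given the lower parts and the auxiliary numbers, these upper parts are independent and identically distributed. The operation therefore preserves probability. It also preserves the event that $j$ is the first successful level.

Suppose that this event and $\mathcal R$ occur. In copy $i$, the circuit connects the source to the upper path from $I_{k_i}$ to row $y+3H$. By (c), the end of this path is joined to a traversal above row $y+2H$, and from there the traversal stays above row $y$. Hence $I_{k_i}$ is connected to row $n_i$ by upper bonds alone. After the exchange, the two mixed circuits connect each source to the target row of the other copy, so $\mathcal A'$ occurs.

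Let $\mathcal F_j$ be the event that levels $1,\dots,j$ all fail, and put $x_j=\Pr(\mathcal F_j\mid\mathcal A)$, with $x_0=1$. Summing over the first successful level gives
\begin{equation}
\Pr(\mathcal A')\ge(1-\zeta-x_J)\Pr(\mathcal A). \label{after}
\end{equation}

(iv) \emph{Probability of success.} At level $j$, let $\mathcal G(k_1,k_2)$ be the increasing event that, for both $i$, the segment $I_{k_i}$ is accessible and is connected to row $n_i$ by upper bonds. On $\mathcal R$, the first and last visits of a traversal to row $y$ are less than $H$ apart. The upper bonds are independent of the lower bonds and of $\mathcal F_{j-1}$, and their law is invariant under horizontal translations. Therefore
\begin{eqnarray*}
\Pr(\mathcal R\cap\mathcal F_{j-1})&\le&(2M+3)^2\sum_{k_1,k_2}\Pr[\mathcal F_{j-1}\cap\mathcal G(k_1,k_2)]\\
&\le&CM^2\sum_{k_1,k_2}\Pr[\mathcal F_{j-1}\cap\mathcal G(k_1,k_2)\cap\mathcal C(k_1,k_2)].
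\end{eqnarray*}
The second line is FKG, applied conditionally on the variables that determine $\mathcal F_{j-1}$; the event $\mathcal C$ does not depend on them.

The event $\mathcal G\cap\mathcal C$ implies $\mathcal A$. It also implies success if the pair $(k_1,k_2)$ is chosen, which has conditional probability $1/(m_1m_2)$. The last sum is thus at most $[64M^2(x_{j-1}-x_j)+CQ^2\zeta]\Pr(\mathcal A)$. We obtain
\[
x_{j-1}\le CM^4(x_{j-1}-x_j)+CM^2Q^2\zeta,
\]
and iteration gives $x_J\le e^{-cJ/M^4}+CM^2Q^2\zeta$. Here $J/M^4\ge cM$, and the second term is $O(e^{-M/4})$ if $c_0$ is small. With Eq.~(\ref{after}) this proves Eq.~(\ref{swap}).

We now apply Eq.~(\ref{swap}) with $(n_1,n_2)=(n,n+t)$ and $(n+t,n)$. For $W=\ell$ and $\psi(h)=\ln q(\ell,h)+h/\xi$ it gives
\begin{equation}
|\psi(n+t+d)-\psi(n+d)-\psi(n+t)+\psi(n)|\le C\epsilon(n/\xi)\qquad(0\le t,d\le n). \label{second}
\end{equation}
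For $W=\lfloor\ell e^{c_0M}\rfloor$ and $n\le h\le3n$, Eqs.~(\ref{linear}) and (\ref{rough}) give $q(W,h)=W\lambda_h[1+O(e^{-cM})]$. Hence Eq.~(\ref{second}) also holds for $\psi(h)=\ln(\xi\lambda_h)+h/\xi$. In both cases $|\psi(h)|\le C\ln(h/\xi)$ by Eq.~(\ref{rough}).

Summing Eq.~(\ref{second}) over the scales $2^kn$ shows that $\psi(h+t)-\psi(h)$ converges as $h\to\infty$. The limit is zero because $\psi(h)=o(h)$. Consequently $|\psi(n+t)-\psi(n)|\le C\epsilon(n/\xi)$ for $0\le t\le n$. A second summation shows that $\psi$ converges with an error of the same form. Taking $n=\lceil s_0\xi\rceil$, we see that the limit is $O(1)$. Returning to $s=L/\xi$, we have proved
\begin{equation}
\xi\lambda_L=A(\rho)e^{-s}[1+O(\epsilon(s))],\qquad A\asymp1,\qquad q(\ell,L)\asymp e^{-s}. \label{density}
\end{equation}
The last relation extends to $s<s_0$ by monotonicity.

Finally, stop a path from $B_\ell$ when it first reaches row $n$, and cut it at its last visit to row $\ell$. By BK, symmetry, and Eqs.~(\ref{two}) and (\ref{density}),
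\begin{equation}
\tau(n)\le Cq(\ell,n-\ell)\sum_ke^{-|k|\ell/\xi}\le Ce^{-n/\xi}. \label{sharp}
\end{equation}
This improves the bound on $\Delta_L$ to $Cse^{-s}$. Equations (\ref{linear}) and (\ref{density}) now give Eq.~(\ref{main}).

\section{Pivotal bonds and differential coefficients}

The error $\epsilon(s)$ is smaller than every power of $s$. For this reason, derivative bounds that lose powers of $s$ are enough to differentiate Eq.~(\ref{main}). We derive them by a decomposition into annuli of the kind used in Refs.~\cite{Kesten,Fourier}, in a form that also covers $P$.

Let $W\ge L$. Let $\chi$ be either the indicator of a crossing or the indicator $\chi_o$ that a given site $o$ belongs to a percolating cluster. Repeated use of Russo's formula gives
\begin{equation}
\partial_\rho^j\langle\chi\rangle=\sum_{e_1,\dots,e_j}\langle D_{e_1}\cdots D_{e_j}\chi\rangle, \label{russo}
\end{equation}
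where the bonds are distinct and $D_e$ is the difference between the values with $e$ open and closed. The iterated difference is bounded by $2^j$. If it is nonzero, every $e_k$ is pivotal for some state of the other $j-1$ bonds.

Fix $1\le r_0\le\min(K\xi,L/10)$. Consider an annulus around $e_k$ with radii $r<r'\le r_0$ that contains none of the $j$ bonds and whose outer box avoids $o$. If it lies inside the rectangle, pivotality requires four alternating arms across it. In any case an open arm and a dual arm must cross it within the rectangle, since without a dual arm an open circuit or boundary-to-boundary arc would bypass $e_k$.

Let $d(e)$ be one plus the distance from $e$ to the boundary. We use four arms below the scale $d(e)$ and two half-plane arms above it. By (K3), the required arms have probability at most $Cw(e_k,r')/w(e_k,r)$, where
\[
w(e,r)=\pi_4(\hat d)\,\hat d/r,\qquad \hat d=\min\{d(e),r\}.
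\]
By Eq.~(\ref{Npow}), for every box $T$ of side $O(r)$,
\begin{equation}
\sum_{e\in T}w(e,r)\le CN(r)+C\sum_{d\le r}N(d)/d\le CN(r). \label{wsum}
\end{equation}

Put $e_0=o$ if $\chi=\chi_o$, and omit $e_0$ otherwise. Relabel the bonds so that each $e_k$ is, among those remaining, farthest from the set of its predecessors. Let $r_k$ be this distance, truncated to $[1,r_0]$. Put $r_1=r_0$ if there is no predecessor, and $r_{j+1}=1$.

For each $k$, draw annuli of radii $3r_{k+1}$ and $r_k/3$ around $e_0,\dots,e_k$, omitting empty ones. If they are nonempty, their centers are at least $r_k$ apart, and every later bond is within $r_{k+1}$ of one of these centers. Hence all the annuli are disjoint and contain no $e_i$. Those around $o$ must be crossed by an open arm.

The product of the arm probabilities telescopes to at most $C_j\prod_{k=1}^jw(e_k,r_k)$, with a further factor $\pi_1(r_0)$ for $\chi_o$. Divide the rectangle into blocks of side $r_0$, and confine each bond to a prescribed block. Sum over $e_j$, then $e_{j-1}$, and so on, using Eq.~(\ref{wsum}) on each dyadic range of $r_k$. By Eq.~(\ref{Npow}) each sum is at most $C_jN(r_0)$. Allowing for the $j!$ labelings, we obtain
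\begin{equation}
\sum_{e_1,\dots,e_j}\Pr(\text{arms})\le C_jN(r_0)^j\times
\begin{cases}1&\text{for a crossing},\\ \pi_1(r_0)&\text{for }\chi_o.\end{cases} \label{local}
\end{equation}
The arms depend only on the set $U$ of bonds within $r_0$ of the prescribed blocks or of $o$. They are therefore independent of the configuration obtained by opening all of $U$.

For $R=1$ and $10\le L\le K\xi$, take $r_0=\lfloor L/10\rfloor$. There are $O(1)$ blocks, so
\begin{equation}
|\partial_\rho^jE_p(L,\rho,1)|\le C_jN(L)^j. \label{window}
\end{equation}

For $s\ge s_0$, take $r_0=\ell$. When $U$ is opened, each $e_k$ lies on an open crossing. The window formed by the columns within $L$ of its block then contains an open path whose ends are at distance at least $L$. From this path we extract at most $j+1$ disjoint pieces outside $U$ that link its ends and the boxes making up $U$. By BK, Eq.~(\ref{two}), and the triangle inequality, such a path exists with probability at most $C_js^4e^{-s}$.

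Choose a maximal family of disjoint windows, and let $i$ be their number. The corresponding events are independent, and at most $C_j(W/\ell)^is^{2j}$ choices of blocks give this value of $i$. Since $N(\ell)\asymp1/\delta$,
\begin{equation}
|\partial_\rho^jE(W,L)|\le C_js^{6j}\delta^{-j}(\mu+\mu^j),\qquad\mu=(W/\xi)e^{-s}. \label{crude}
\end{equation}

We can now prove Eq.~(\ref{smooth}). Fix $\rho_*$, with corresponding values $\delta_*$ and $\xi_*$. On the interval $[\rho_*,\rho_*+\delta_*/2]$ we have $\xi\asymp\xi_*$ by (K4). For a function $g$ on this interval, put $\|g\|_j=\max_{i\le j}\sup|\delta_*^ig^{(i)}|$. The Landau--Kolmogorov interpolation inequality states that
\begin{equation}
\|g\|_j\le C_j\|g\|_0^{1/(j+1)}\|g\|_{j+1}^{j/(j+1)}. \label{LK}
\end{equation}

For large $s_*=L/\xi_*$, choose $W=L\lceil\exp(s_*^{1/6})\rceil$ and put $\Phi_L=\ln[\xi_*E(W,L)/W]$. Then $E\asymp\mu\le1$, and Eqs.~(\ref{main}) and (\ref{crude}) give
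\begin{equation}
\|\Phi_L-\alpha+L/\xi\|_0\le C\epsilon(s_*),\qquad\|\Phi_L\|_j\le C_js_*^{C_j}, \label{Phi}
\end{equation}
where $\alpha=\ln(A\xi_*/\xi)$. Thus $2\Phi_L-\Phi_{2L}\to\alpha$ and $(\Phi_L-\Phi_{2L})/s_*\to\xi_*/\xi$.

When $L$ is doubled, these two approximants change by bounded multiples of $2\Phi_L-3\Phi_{2L}+\Phi_{4L}$. By Eqs.~(\ref{LK}) and (\ref{Phi}), this combination is $O(\epsilon(s_*))$ in every norm $\|\cdot\|_j$, with constants depending on $j$. We sum over the doublings, starting from a fixed large $s_*$. The limits are therefore smooth, and $\|\alpha\|_j+\|\xi_*/\xi\|_j\le C_j$. This proves the first part of Eq.~(\ref{smooth}). Applying Eq.~(\ref{LK}) to the error in Eq.~(\ref{Phi}) also gives, at $\rho=\rho_*$,
\begin{equation}
\partial_\rho\ln\xi=\lim_{L\to\infty}s^{-1}\partial_\rho\ln E(W,L). \label{limder}
\end{equation}

For the lower bound, keep this choice of $W$. Take a bond $e$ at distance at least $L/4$ from the boundary, and use it as the origin. Let $h$ be the height of the top side, and let $K$ be a large integer. By Eq.~(\ref{density}), the segment $\{1,\dots,\ell\}\times\{K\ell\}$ is connected to the top within $y\ge K\ell$ with probability at least $ce^{-h/\xi}$. By BK and Eqs.~(\ref{two}) and (\ref{sharp}), a connecting path that leaves the cone $|x|\le2y$ exists with probability at most
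\[
C\sum e^{-|x|/\xi}e^{-(h-y)/\xi}\le Ce^{-K}e^{-h/\xi}.
\]
The sum runs over the centers of the cells that meet $\{y\ge K\ell,\ |x|>2y\}$, and these constants do not depend on $K$. For a fixed large $K$, the connection therefore occurs inside the cone with probability at least $ce^{-h/\xi}$. The same argument applies toward the bottom.

In the wedges $|y|\le|x|/4$ we construct dual paths from distance $\ell$ to the two lateral sides by chains of rectangle crossings. This takes $O(1)$ rectangles on each dyadic scale $r$ between $\ell$ and $L$, and $O(W/L)$ rectangles on the scale $L$. Each crossing has probability at least $c$, and by Eq.~(\ref{two}) it fails with probability at most $Ce^{-cr/\xi}$. By FKG all of them occur with probability at least $c$.

By (K3), four arms from $e$ can be joined to these dual paths and, through circuits around the two segments, to the open paths. Thus $e$ is pivotal with probability at least $c\pi_4(\ell)e^{-s}$, and $\partial_\rho E\ge cWL\pi_4(\ell)e^{-s}$. Since $E\asymp(W/\xi)e^{-s}$, Eq.~(\ref{limder}) gives $\partial_\rho\ln\xi\ge cN(\xi)\ge c/\delta$. This completes the proof of (A).

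\section{Mapping function and logarithmic superscaling}

Let $R_0\le R\le e^L$, so that $L$ is large as well. By Eq.~(\ref{dual}), the effective critical point of $f_R$ is the solution of $E_p(L,\rho_c',R)=1/2$. Counting paths gives $E_p\le RL(3\rho)^L$, so $\rho_c'>1/10$. At the density where $s=s_0$, the right-hand side of Eq.~(\ref{main}) is at least $cR>\ln2$, so $s_c>s_0$. Equation (\ref{main}) therefore applies at $\rho_c'$, and
\begin{equation}
A(\rho_c')Rs_ce^{-s_c}=[1+O(\epsilon(s_c))+O(1/R)]\ln2. \label{location}
\end{equation}
This gives $s_c=\ln R+\ln\ln R+O(1)$. In particular, the error $1/R$ can be absorbed into $\epsilon(s_c)$. By Eq.~(\ref{smooth}) and (K4),
\begin{equation}
\kappa\asymp s_c/(\tfrac12-\rho_c')\asymp s_cN(L/s_c). \label{kappa}
\end{equation}

Put $\rho=\rho_c'+x/\kappa$ and $Y(x)=\ln(ARse^{-s})$. For $|x|\le\ln s_c$, Eq.~(\ref{smooth}) shows that the $j$th derivatives in $x$ of $s$ and of $\ln(As)$ are $O(s_c^{1-j})$ and $O(s_c^{-j})$, respectively. By the choice of $\kappa$, the first derivative of $s$ at $x=0$ is $-1$. Hence
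\begin{equation}
Y(x)=\ln\ln2+x+O\bigl((1+x^2)/s_c\bigr), \label{Y}
\end{equation}
and for bounded $x$ all derivatives of the error are $O(1/s_c)$. Since $(1+x^2)\exp(x-ce^x)$ is bounded, Eqs.~(\ref{main}) and (\ref{Y}) give Eq.~(\ref{gumbel}) for $|x|\le\ln s_c$. For larger $|x|$ it follows by monotonicity.

On a bounded interval of $x$ we have
\begin{equation}
E_p=1-\exp(-e^{Y(x)})+O(\epsilon(s_c)). \label{fine}
\end{equation}
There $\mu\asymp1$, so Eq.~(\ref{crude}) bounds each derivative of the error by a power of $s_c$. By Eq.~(\ref{LK}) in the variable $x$, Eq.~(\ref{fine}) may be differentiated any number of times with an error of the same form. The same is then true of Eq.~(\ref{gumbel}).

Let $S_L=\partial_\rho E_p(L,1/2,1)\asymp N(L)$. Differentiating the definition of $f_R$, we find
\begin{equation}
u=\frac{\ln2}{2}\,\frac{\kappa}{S_L}\,[1+O(1/\ln R)].
\end{equation}
Together with Eqs.~(\ref{kappa}) and (\ref{Npow}), this proves Eq.~(\ref{slope}) and completes (B).

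The curvature of $f_R$ observed in Ref.~\cite{WH} can also be calculated. By Eq.~(\ref{dual}), $\partial_\rho^2E_p(L,1/2,1)=0$. The second derivative of Eq.~(\ref{gumbel}) then gives
\begin{equation}
\frac{f_R''(\rho_c')}{S_Lu^2}=\frac{2(1-\ln2)}{\ln2}+O(1/\ln R). \label{curv}
\end{equation}
The transition region is $|\rho-\rho_c'|\lesssim1/(S_Lu)$. On this scale the quadratic term of $f_R$ is of the same order as the linear term, however large $L$ and $R$ are.

We next add the usual finite-size scaling hypothesis. Suppose that
\begin{equation}
\lim_{L\to\infty}E_p(L,\tfrac12+x/N_L,R)=F_R(x),\qquad 0<F_1(-1)<\tfrac12, \label{fss}
\end{equation}
for all $x$ and $R$, where $N_L$ is regularly varying with index $y_t=1/\nu>0$. The case $N_L=L^{y_t}$ is the starting point of Ref.~\cite{WH}. The hypothesis is used only in deriving Eq.~(\ref{exact}).

Put $\sigma_L=L/\xi(\frac12-1/N_L)$. If $\sigma_L\to\infty$ along a subsequence, Eq.~(\ref{main}) gives $F_1(-1)=0$. If $\sigma_L\to0$ along a subsequence, (K4) and Eq.~(\ref{window}) give $F_1(-1)=1/2$. Hence $\sigma_L\asymp1$ and $N_L\asymp N(L)$. By Eqs.~(\ref{dual}) and (\ref{window}), the functions in Eq.~(\ref{fss}) with $R=1$ have uniformly bounded second derivatives near $x=0$. It follows that $S_L/N_L\to F_1'(0)>0$.

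Let $(\sigma,A_c)$ be a limit point of $(\sigma_L,A(\frac12-1/N_L))$. Apply Eq.~(\ref{main}) at the density $\frac12-1/N_L$ and the height $\lfloor tL\rfloor$. For large $t$, apart from the at most countably many values corresponding to jumps of the monotone functions $F_R$, we obtain
\[
-\ln[1-F_R(-t^{y_t})]=A_cR\,\sigma t\,e^{-\sigma t}[1+O(\epsilon(\sigma t))+O(1/R)].
\]
Letting $R$ and $t$ grow determines $\sigma$ and $A_c$ uniquely, so both sequences converge.

By Eq.~(\ref{smooth}), $\ln A$ and $\ln\xi$ are Lipschitz functions of $\ln\delta$. Since $N_{L+1}/N_L\to1$, we conclude that $A(\rho)\to A_c$ and that $\xi$ is regularly varying in $\delta$ with index $-\nu$. Thus the increments of $\ln A$ and of $\ln(\delta^\nu\xi)$ over fixed intervals of $\ln\delta$ tend to zero. Their second derivatives in $\ln\delta$ are bounded, so their first derivatives tend to zero. In other words, $\delta\,\partial_\rho\ln A\to0$ and $\delta\,\partial_\rho\ln\xi\to\nu$.

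For fixed $R\ge R_0$ and $L\to\infty$, we also have $(\frac12-\rho_c')N_L\sim(s_c/\sigma)^{y_t}$. We insert these relations into the derivative of Eq.~(\ref{fine}), using $\partial_\rho Y=\partial_\rho\ln A+(s-1)\partial_\rho\ln\xi$. Up to a term that vanishes as $L\to\infty$, the result is
\begin{equation}
u=u_0\,s_R^{\,1-y_t}\left[1-\frac1{s_R}+O(\epsilon(s_R))\right],\qquad u_0=\frac{\nu\sigma^{y_t}\ln2}{2F_1'(0)}, \label{exact}
\end{equation}
where $s_R\sim\ln R$ is the large root of $A_cRs_Re^{-s_R}=\ln2$. For $N_L=L^{3/4}$, the superscaling variable is therefore $(\rho-\rho_c')L^{3/4}(\ln R)^{1/4}$, and the shift $\frac12-\rho_c'$ is asymptotically proportional to $(\ln R/L)^{3/4}$.

We turn to the percolation probability, again without any scaling hypothesis. Write $P_R(\rho)=P(L,\rho,R)$, $\Pi=\pi_1(L)$, and $N=N(L)$. Since the rectangle contains $R$ disjoint copies of the system with $R=1$, RSW gives $P_R(\frac12)\ge P_1(\frac12)\ge c\Pi$. On the other hand, (K2), (K3), and Eq.~(\ref{sharp}) give
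\[
P_R(\rho)\le C\pi_1(\ell)\,\tau(\lfloor L/2\rfloor)\le Cs^Ce^{-s/2}\,\Pi .
\]
Hence there is a constant $K$ such that, for all $R$, the effective critical point of $g_R$ lies in the interval $\mathcal J=\{\rho\le1/2:L\le K\xi\}$. We show that on $\mathcal J$, for $j=0,1,2$,
\begin{equation}
|\partial_\rho^jP_R|\le C\Pi N^j,\qquad|\partial_\rho^j(P_R-P_\infty)|\le C\Pi N^j/R,\qquad\partial_\rho P_R\ge c\Pi N, \label{Pbounds}
\end{equation}
where $P_\infty$ refers to the infinite strip.

For the first bound, use Eqs.~(\ref{russo}) and (\ref{local}) with $\chi_o$ and $r_0=\lfloor L/10\rfloor$. A nonzero term requires $o$ to be connected to every $e_i$ when $U$ is opened. Suppose that the farthest block is at a distance of about $kL$ from $o$. The connection must then pass through at least $k/2-C$ disjoint squares of side $L$ that avoid $U$. Each of them is blocked by a dual path with probability at least $c$. This gives a factor $Ce^{-ck}$, which is summable over the $O((1+k)^j)$ choices of blocks.

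For the second bound, compare $\chi_o$ with the indicator $\tilde\chi_o$ for any wider rectangle of the same height containing the given one. A nonzero iterated difference of $\chi_o-\tilde\chi_o$ requires the preceding events for one of the two rectangles. It also requires $o$ to be connected to a lateral side of the smaller rectangle when $U$ is opened. If $o$ is at distance $kL$ from these sides, the same summation gives
\[
|\partial_\rho^j\langle\chi_o-\tilde\chi_o\rangle|\le C\Pi N^je^{-ck}.
\]
Thus the derivatives converge uniformly on $\mathcal J$ as the wider rectangle grows to the strip. The average of $e^{-ck}$ over $o$ is $O(1/R)$, which proves the second bound.

For the third bound, take any one of the $R$ squares. In its coordinates, let $e$ be within $L/100$ of $(L/2,L/2)$ and $o$ within $L/100$ of $(L/2,L/4)$. Using (K3), extend one open arm of $e$ to the top. Extend the two dual arms to the bottom on either side of $o$. Extend the other open arm to the bottom between them, and join it to an open arm from $o$ by a circuit around $o$. This event has probability at least $c\pi_4(L)\Pi$, and it makes $e$ pivotal for $\chi_o$. There are at least $cRL^4$ such pairs $(e,o)$, and the rectangle has $RL(L+1)$ sites. Russo's formula gives the third bound.

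The slope of $g_R$ is $v=\partial_\rho P_R(\rho_c')/\partial_\rho P_1(\frac12)$, so Eq.~(\ref{Pbounds}) gives $v\asymp1$. It also shows that the solutions of $P_R(\rho)=P_1(\frac12)$ and $P_\infty(\rho)=P_1(\frac12)$ differ by at most $C/(NR)$. The derivatives of $P_R$ and $P_\infty$ at these two points therefore differ by at most $C\Pi N/R$. This proves (C).

\section{Summary and Discussion}

We have determined the large-$R$ behavior of the mapping functions for bond percolation on the square lattice. A single rare cluster is enough to produce a crossing. The effective critical point of $E_p$ therefore moves to where $L/\xi\simeq\ln R$, and the transition takes the Gumbel form, which has also been proposed for the largest subcritical cluster \cite{Bazant}. The quantity $P$ is a density, so its effective critical point stays in the critical window, and the lateral sides contribute only a correction of order $1/R$. The exponents of Refs.~\cite{WYIH,WH} can thus only be effective exponents for a limited range of $R$.

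A logarithm is easily mistaken for a small power in such a range. Between $R=2$ and $16$, for example, $(\ln R)^{1/4}$ grows by the same factor as $R^{1/6}$. This is only an illustration, since we have not estimated $R_0$. Equation (\ref{curv}) contains no adjustable constant and could be tested directly at larger aspect ratios.

The value $1/4$ of the logarithmic exponent is conditional. It follows from Eq.~(\ref{fss}) with $y_t=3/4$. In the weaker form $u=(\ln R)^{1/4+o(1)}$, it follows from Eq.~(\ref{slope}) if $\pi_4(r)/\pi_4(r')=(r'/r)^{5/4+o(1)}$ as $r'/r\to\infty$. On the triangular lattice this four-arm exponent is a consequence of conformal invariance \cite{SW}. Conformal invariance for the square lattice has been announced in a recent preprint \cite{OAI}, which we have not used.

Equation (\ref{main}) establishes the form predicted by Delfino and Viti \cite{DV}, but we have not proved their value $(3-\sqrt3)/2$ for $A_c$. We also do not expect the power $1/6$ in $\epsilon(s)$ to be optimal. Finally, it would be interesting to extend the exchange argument to correlated percolation models such as the random-cluster model, where the upper and lower parts are no longer independent.

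\begin{thebibliography}{99}
\bibitem{PF} V. Privman and M. E. Fisher, Phys. Rev. B \textbf{30}, 322 (1984).
\bibitem{SA} D. Stauffer and A. Aharony, \textit{Introduction to Percolation Theory}, 2nd ed. (Taylor and Francis, London, 1994).
\bibitem{Grimmett} G. Grimmett, \textit{Percolation}, 2nd ed. (Springer, Berlin, 1999), Chaps. 2, 6, and 11.
\bibitem{WYIH} H. Watanabe, S. Yukawa, N. Ito, and C.-K. Hu, Phys. Rev. Lett. \textbf{93}, 190601 (2004).
\bibitem{PM} G. Pruessner and N. R. Moloney, Phys. Rev. Lett. \textbf{95}, 258901 (2005).
\bibitem{Cardy} J. L. Cardy, J. Phys. A \textbf{25}, L201 (1992).
\bibitem{WH} H. Watanabe and C.-K. Hu, Phys. Rev. E \textbf{78}, 041131 (2008), arXiv:0809.3636; see also Phys. Rev. Lett. \textbf{95}, 258902 (2005).
\bibitem{sponge} G. R. Grimmett, Adv. Appl. Probab. \textbf{13}, 314 (1981).
\bibitem{GKD} Y. Gefen, Y. Kantor, and G. Deutscher, J. Phys. A \textbf{15}, L553 (1982).
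\bibitem{DV} G. Delfino and J. Viti, \textit{Crossing probability and number of crossing clusters in off-critical percolation}, arXiv:1110.6355.
\bibitem{GPS} C. Garban, G. Pete, and O. Schramm, J. Eur. Math. Soc. \textbf{20}, 1195 (2018).
\bibitem{AS} D. Ahlberg and J. E. Steif, with an appendix by G. Pete, \textit{Scaling limits for the threshold window: When does a monotone Boolean function flip its outcome?}, arXiv:1405.7144.
\bibitem{CCC} M. Campanino, J. T. Chayes, and L. Chayes, Probab. Theory Relat. Fields \textbf{88}, 269 (1991).
\bibitem{DG} L. D'Alimonte and L. Gassmann, \textit{Analyticity of the correlation length in subcritical FK-percolation and Potts models}, arXiv:2610.23843.
\bibitem{DM} L. D'Alimonte and I. Manolescu, \textit{Near-critical Ornstein--Zernike theory for the planar random-cluster model}, arXiv:2510.13648.
\bibitem{Kesten} H. Kesten, Commun. Math. Phys. \textbf{109}, 109 (1987).
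\bibitem{Nolin} P. Nolin, Electron. J. Probab. \textbf{13}, 1562 (2008).
\bibitem{DCM} H. Duminil-Copin and I. Manolescu, Forum Math. Pi \textbf{10}, e23 (2022).
\bibitem{Werner} W. Werner, \textit{Lectures on two-dimensional critical percolation}, arXiv:0710.0856.
\bibitem{SS} O. Schramm and S. Smirnov, with an appendix by C. Garban, Ann. Probab. \textbf{39}, 1768 (2011).
\bibitem{KM} S. Karlin and J. McGregor, Pacific J. Math. \textbf{9}, 1141 (1959).
\bibitem{Fourier} C. Garban, G. Pete, and O. Schramm, Acta Math. \textbf{205}, 19 (2010).
\bibitem{Bazant} M. Z. Bazant, Phys. Rev. E \textbf{62}, 1660 (2000).
\bibitem{SW} S. Smirnov and W. Werner, Math. Res. Lett. \textbf{8}, 729 (2001).
\bibitem{OAI} OpenAI, \textit{Conformal Limits of Critical Square-Lattice Random-Cluster Interfaces}, preprint (2026), github.com/openai/math.
\end{thebibliography}
\end{document}
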